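\documentclass[10pt,reqno,a4paper]{amsart}
\usepackage{amsmath,amsthm,amsfonts,amssymb}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{defn}[thm]{Definition}
\newtheorem{lmm}[thm]{Lemma}
\newtheorem{prp}[thm]{Proposition}
\newcommand{\tei}{Teichm\"uller}
\newcommand{\qc}{quasiconformal}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\DD}{\mathbb{D}}
\newcommand{\En}{\mathcal{E}}
\newcommand{\TT}{\mathcal{T}}
\newcommand{\id}{\operatorname{id}}
\newcommand{\SV}{\operatorname{SV}}
\newcommand{\Ext}{\operatorname{Ext}}
\newcommand{\Mod}{\operatorname{mod}}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}
\newcommand{\abs}[1]{\lvert #1\rvert}

\title[Entire functions with escaping singular values]{Thurston theory with infinitely many marked points:\\ entire functions of finite order\\ with escaping singular values}
\author{Claude}
\date{Autonomous unpublished manuscript}

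\begin{document}

\begin{abstract}
Let $f_0$ be a transcendental entire function of finite type and finite order, or a finite composition of such functions, and let $\lambda$ be a \qc\ map equal to the identity near $\infty$. We prove that if all singular values of $\lambda\circ f_0$ escape, then $\lambda\circ f_0$ is \qc ly Thurston equivalent to an entire function, unique up to affine conjugacy. Nothing is assumed about the speed of escape, the mutual position of the singular orbits, or the area of the tracts.

This classifies the functions with escaping singular values in the parameter space of $f_0$.
\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

In \cite{B1} Bogdanov asked which escaping singular orbits occur in the parameter space of an entire function, and treated the exponential family. We answer the question for all functions of finite type and finite order, and for their compositions.

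\subsection*{Motivation from transcendental dynamics}

A transcendental entire function $f_0$ has \emph{finite type} if its set $\SV(f_0)$ of finite singular values is finite. Its \emph{parameter space} consists of the entire functions $\alpha\circ f_0\circ\beta^{-1}$ with $\alpha,\beta$ \qc. Let $\mathcal F$ be the class of finite compositions of transcendental entire functions of finite type and finite order. For $f_0\in\mathcal F$, every point of the escaping set $I(f_0)$ is eventually mapped to a dynamic ray or to the endpoint of one \cite{RRRS}.

Question $(\star)$ of \cite{B1} asks whether the combinatorics and the speed of escape of all singular values can be prescribed within a given parameter space. In explicit families these data are an external address and a potential. A general $f_0$ has no preferred potential, so one prescribes an escaping point of $f_0$ instead. This makes sense because all functions in a parameter space are conjugate near $\infty$ \cite{R}.

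For exponential maps the answer is due to F\"orster and Schleicher \cite{F,FS}, and for endpoints to F\"orster, Rempe and Schleicher \cite{FRS}. Bogdanov treated escape on rays for $p\circ\exp$, with $p$ a polynomial \cite{B1,B2,B3,B4}. The closest result to ours is \cite[Theorem~1.3]{B5}. It gives existence for $f_0$ of finite type and finite order under three further hypotheses:
\begin{itemize}
\item the cylindrical area of $\{\abs z\ge r\}\cap f_0^{-1}(\overline\DD_r\setminus D)$ is $O(r^{-\epsilon})$ for every neighborhood $D$ of $\SV(f_0)$;
\item every singular orbit $(a_n)$ eventually satisfies $\log\abs{a_{n+1}}>c\abs{a_n}$;
\item the post-singular set is uniformly separated in the cylindrical metric.
\end{itemize}
We remove all three and also prove uniqueness. For \emph{finite} post-singular sets, the analogue of Thurston's theorem \cite{DH} was proved for exponential maps in \cite{HSS} and recently in general by van Strien \cite{vS}. We do not use these results.

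\subsection*{Infinite-dimensional Thurston theory}

As in \cite{B1,B5}, the desired orbits are described by a quasiregular map $f=\lambda\circ f_0$. We look for a fixed point of the pullback map $\sigma$ on the \tei\ space of the complement of the post-singular set. The earlier proofs construct a compact invariant set of asymptotically conformal points. In our setting $\sigma$ has no reason to preserve asymptotic conformality, and slow orbits can contain arbitrarily tight clusters and leave no wide gaps. We proceed as follows.
\begin{enumerate}
\item Bound the orbits of $\sigma$ on each finite set of marked points.
\item Show that any two orbits approach each other on each finite set.
\item For one particular orbit, make the bound independent of the finite set.
\item Pass to the limit.
\end{enumerate}
Item (1) is the main one and occupies most of Sections~\ref{sec:tame}--\ref{sec:bounds}.

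\subsection*{Tame maps and spiders}

Instead of following the far marked points, we control the Dirichlet energy of a function that stays at bounded distance from $\log z$. Lifting increases this energy by a bounded factor, which has to be won back.

The gain comes from dynamic rays. A tract of a high iterate contains the universal cover of an annulus. If the annulus has modulus $K$, its cover can be crossed with extremal length about $\log K$. So thin strips around rays are cheap, and they serve as the legs of a spider. With them the energy bound $K$ reproduces itself as $K/2+O(\log K)$. Spiders go back to \cite{HS,F}, and legs carrying dilatation bounds appear in \cite{B5}.

\subsection*{Contraction of the $\sigma$-map}

Item (2) uses the push-forward of quadratic differentials, as in \cite{DH,HSS}. Compactness comes from summing residues along singular orbits, in the spirit of \cite{A,L}. Item (3) is a non-autonomous version of Rempe's holomorphic motion argument \cite{R}.

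\subsection*{Classification Theorem}

An \emph{escaping model} over $f_0$ is a map $f=\lambda\circ f_0$, where $\lambda$ is \qc\ and equal to the identity near $\infty$, such that every point of $S=\lambda(\SV(f_0))$ escapes under $f$. Let $P_f=\bigcup_{n\ge0}f^n(S)$. An entire function $g$ \emph{realizes} $f$ if $g=\varphi\circ f\circ\psi^{-1}$ for \qc\ maps $\varphi,\psi$ that are isotopic relative to $P_f$.

A \emph{ray tail} of $f$ is a curve $\gamma:[0,\infty)\to\CC$ such that every $f^n\circ\gamma$ is injective and tends to $\infty$, and $f^n\circ\gamma\to\infty$ uniformly as $n\to\infty$. Put
$$J_r=J_r(f_0)=\{z:\abs{f_0^n(z)}\ge r\text{ for all }n\ge0\}.$$
Note that $f=f_0$ on $J_r$ for large $r$.

\begin{thm}[Classification Theorem]\label{thm:main}
Let $f_0\in\mathcal F$.
\begin{enumerate}
\item Every escaping model $f$ over $f_0$ is realized by an entire function $g=\varphi\circ f\circ\psi^{-1}$, and $g$ is unique up to affine conjugacy.
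\item The map $\varphi|_{P_f}$ extends to an injection $\theta:I(f)\to I(g)$ with $\theta\circ f=g\circ\theta$ that takes ray tails to ray tails. For large $r$, it agrees on $I(f)\cap J_r$ with a \qc\ map of $\CC$.
\item Conversely, every function in the parameter space of $f_0$ all of whose singular values escape realizes an escaping model over $f_0$.
\end{enumerate}
\end{thm}

To answer $(\star)$, let $v_1,\dots,v_m$ be the singular values of $f_0$ and let $z_1,\dots,z_m\in I(f_0)$ be distinct. Suppose that no $v_i$ or $z_i$ lies in $O=\{f_0^n(z_j):n\ge1,\ 1\le j\le m\}$. Choose $\lambda$ fixing $O$ pointwise with $\lambda(v_i)=z_i$. Then $g$ lies in the parameter space of $f_0$, and its singular orbits are the $\theta$-images of the orbits of the $z_i$. The $z_i$ may be endpoints that escape arbitrarily slowly, and they may lie on periodic rays or on a common ray.

We do not treat functions of finite type outside $\mathcal F$. In particular, the results of \cite{B5} for infinite order, which need stronger area hypotheses, are not claimed to follow from ours.

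\section{Prerequisites}

We write $\DD_r=\{\abs z<r\}$. Homeomorphisms preserve orientation, and they are \emph{normalized} if they fix $0$ and $1$. The annulus $\{1<\abs z<r\}$ has modulus $(\log r)/2\pi$.

\subsection{Escaping dynamics}

\begin{lmm}[Expansion {\cite[Lemma 1]{EL}}]\label{lmm:EL}
Let $g$ be transcendental entire with $\SV(g)\cup\{g(0)\}\subset\DD_r$. If $\abs{g(z)}>r$, then
$$\abs{zg'(z)/g(z)}\ge\tfrac1{4\pi}\log(\abs{g(z)}/r).$$
\end{lmm}

The components of $\{\abs g>r\}$ are called \emph{tracts}. Each is a universal cover of $\{\abs w>r\}$.

\begin{thm}[Spiral Theorem {\cite[Appendix A]{RRRS}}]\label{thm:spiral}
If moreover $g$ has finite order, then on each tract a continuous branch of $\arg z$ is $O(\log\abs z)$ as $z\to\infty$.
\end{thm}

\begin{thm}[Absorbing bouquet {\cite[Theorem 1.6]{BJR}}]\label{thm:bouquet}
Let $f_0\in\mathcal F$ and $R>0$. There are $R'\ge R$, a closed set $\mathcal X$ with $f_0(\mathcal X)\subset\mathcal X$ and $J_{R'}\subset\mathcal X\subset J_R$, and a homeomorphism $H$ of $\CC$ such that $H(\mathcal X)$ is a union of half-lines $[t_y,\infty)+iy$ with $t_y\geq0$ and $y$ irrational.
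\end{thm}

The components of $\mathcal X$ are called \emph{hairs}. If $\SV(f_0)\subset\DD_R$, then $f_0$ is locally injective on each hair and has no finite limit along it. So it maps each hair injectively into a hair and preserves the direction to $\infty$.

Let $M(r)=\max_{\abs z=r}\abs{f_0(z)}$ and $J^{\rm fast}_r=\{z:\abs{f_0^n(z)}\ge M^n(r)\text{ for all }n\ge0\}$.

\begin{thm}[Fast escaping points \cite{RS}]\label{thm:fast}
For large $r$ the set $J^{\rm fast}_r$ is non-empty and its components are unbounded.
\end{thm}

\begin{thm}[Conjugacy near $\infty$ {\cite[Section 3]{R}}]\label{thm:rempe}
Let $g$ have finite type. Let $g_s=\alpha_s\circ g\circ\beta_s^{-1}$ be entire, where $\alpha_s,\beta_s$ are \qc, depend holomorphically on $s$ in a disk about $0$, and $\alpha_0=\beta_0=\id$. Over every smaller disk there is, for large $r$, a holomorphic motion $\Theta_s$ of $J_r(g)$ with $\Theta_s\circ g=g_s\circ\Theta_s$.
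\end{thm}

\subsection{\tei\ theory}

For a closed discrete set $A\supset\{0,1\}$, let $\TT_A$ be the space of normalized \qc\ maps modulo isotopy relative to $A$. Let $K_A(\varphi)$ be the least dilatation in the isotopy class of $\varphi$. For finite $A$ we use the following standard facts; see \cite{GL}.

\begin{enumerate}
\item[(Q1)] (\tei) If an isotopy relative to $A$ joins $\id$ to a $K$-\qc\ map, then the track of each point is homotopic in $\CC\setminus A$ to a path of hyperbolic length at most $D(K)$, a constant depending only on $K$.
\item[(Q2)] (S\l odkowski \cite{S}) A holomorphic motion over $\DD_1$ extends to $\CC$, with dilatation at most $\frac{1+\abs s}{1-\abs s}$ at time $s$. In particular, a point can be pushed along a path of hyperbolic length $d$ in $\CC\setminus A$ with dilatation at most $e^d$.
\item[(Q3)] (Kerckhoff \cite{K}) If $\abs A\ge3$, then $K_A(\varphi)=\sup_\gamma\Ext(\gamma)/\Ext(\varphi(\gamma))$, where $\gamma$ runs over the essential simple closed curves in $\CC\setminus A$ and $\Ext$ is extremal length. Also $\Ext(\gamma)\le C_A\ell(\gamma)^2$, where $\ell$ is the length of the hyperbolic geodesic.
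\end{enumerate}

\begin{lmm}[Finite subsets suffice]\label{lmm:finite}
Let $P$ be infinite, closed and discrete. A \qc\ map $\omega$ that is isotopic to $\id$ relative to every finite $A\subset P$ is isotopic to $\id$ relative to $P$.
\end{lmm}
\begin{proof}
For each $A$, the map $\omega$ has a lift to the universal cover $\DD_1$ of $\CC\setminus A$ that is the identity on the unit circle. As $A$ exhausts $P$, the suitably normalized coverings converge to the universal covering of $\CC\setminus P$. A subsequence of the lifts converges to a lift of the same kind for $\CC\setminus P$. The isotopy is then given by \cite{EM}.
\end{proof}

\subsection{Energy}

Let $\varphi$ be a homeomorphism of $\CC$. Let $u$ be a continuous map from a plane domain to a line, a circle or a Riemannian surface, with $u\circ\varphi^{-1}\in W^{1,2}_{\rm loc}$. Its \emph{$\varphi$-energy} on a set $V$ is
$$\En_\varphi(u;V)=\int_{\varphi(V)}\abs{D(u\circ\varphi^{-1})}^2.$$
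It depends only on the complex structure defined by $\varphi$. Whenever we bound an energy, the regularity just stated is part of the claim.

\section{Setup of Thurston iteration}\label{sec:setup}

Fix $f_0\in\mathcal F$ and an escaping model $f=\lambda\circ f_0$. After an affine conjugation we may assume that $0,1\in P_f$ and that $\lambda$ is supported in a closed disk containing neither $0$ nor $1$. A \emph{marked set} is a union $P\supset P_f$ of finitely many escaping orbits of $f$. It is closed and discrete.

Let $\varphi$ be normalized and $K$-\qc. Its \emph{lift} is the unique normalized \qc\ map $\tilde\varphi$ for which $g_\varphi=\varphi\circ f\circ\tilde\varphi^{-1}$ is entire. It has dilatation at most $K\cdot K(\lambda)$. For fixed $K$, both $\tilde\varphi$ and $g_\varphi$ depend continuously on $\varphi$ under locally uniform convergence.

An isotopy relative to a set $A\supset A_0:=S\cup\{0,1,f(0),f(1)\}$ lifts to an isotopy relative to $f^{-1}(A)$, and it does not change $g_\varphi$. So every homeomorphism isotopic to $\varphi$ relative to $P$ has a lift, and $\sigma[\varphi]=[\tilde\varphi]$ defines a map $\sigma:\TT_P\to\TT_P$. Up to affine conjugacy, the realizations of $f$ are the functions $g_\varphi$ with $[\varphi]$ fixed by $\sigma$ in $\TT_{P_f}$.

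\begin{thm}[Bounded geometry]\label{thm:geometry}
Let $P$ be a marked set and $K_0\ge1$. Let $\varphi_0$ range over the normalized $K_0$-\qc\ maps, and let $\varphi_{n+1}=\tilde\varphi_n$. Then, uniformly in $\varphi_0$ and $n$:
\begin{enumerate}
\item $K_A(\varphi_n)$ is bounded for each finite $A\subset P$;
\item $\varphi_n(p)\to\infty$ as $p\to\infty$ in $P$.
\end{enumerate}
\end{thm}

The proof is completed in Section~\ref{sec:bounds} and does not use Section~\ref{sec:contraction}.

\section{Contraction of $\sigma$}\label{sec:contraction}

\begin{thm}[Contraction on finite sets]\label{thm:contraction}
For all $\tau,\tau'\in\TT_P$ and every finite $A$ with $\{0,1\}\subset A\subset P$, the distance between the projections of $\sigma^n\tau$ and $\sigma^n\tau'$ to $\TT_A$ tends to $0$.
\end{thm}
\begin{proof}
Join representatives of $\tau$ and $\tau'$ by normalized maps $\varphi^s_0$, $0\le s\le1$, whose Beltrami coefficients form a segment. Let $\varphi_n^s$ be their successive lifts. By Theorem~\ref{thm:geometry}, the configurations $\varphi^s_n|_A$ stay in a compact set. So it suffices to show that $\partial_s\varphi_n^s(p)$ is uniformly bounded and tends to $0$, for each $p\in P\setminus\{0,1\}$ and each $s$. Fix $p$ and $s$, drop $s$ from the notation, and put $g_j=g_{\varphi_j}$.

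For $w\neq0,1$ let
$$q_w=-\frac{w(w-1)\,dz^2}{\pi z(z-1)(z-w)}.$$
Its $L^1$-norm is at most $C\abs w\log\abs w$ for $\abs w\ge2$. Define $q_{n,n}=q_{\varphi_n(p)}$ and $q_{n,j}=(g_j)_*q_{n,j+1}$ for $0\le j<n$. Each $q_{n,j}$ is rational and integrable, with finite poles in $\varphi_j(P)$, and $\lVert q_{n,j}\rVert\le\lVert q_{n,j+1}\rVert\le C$. The infinitesimal Beltrami coefficient of the family $\varphi_n^s$ is the pullback of that of $\varphi^s_0$ by $g_0\circ\dots\circ g_{n-1}$. Hence the Ahlfors--Bers variation formula gives
$$\abs{\partial_s\varphi_n^s(p)}\le C\lVert q_{n,0}\rVert .$$

We claim that the $q_{n,j}$ form a precompact subset of $L^1$. Write
$$q_{n,j}=\sum_{a\in P\setminus\{0,1\}}c_j(a)\,q_{\varphi_j(a)},$$
so that $c_j(a)$ is $-\pi$ times the residue at $\varphi_j(a)$. For each $a$, Theorem~\ref{thm:geometry} keeps $\varphi_j(a)$ bounded and at a definite distance from the rest of $\varphi_j(P)$. So $c_j(a)$ is bounded uniformly in $n$ and $j$.

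Outside a finite set, $P$ is a disjoint union of finitely many orbits $a_0,a_1,\dots$. We may assume that for $i\ge1$ the point $a_i$ is not in $S\cup\{p\}$ and that $a_{i-1}$ is its only preimage in $P$. Put $w=\varphi_j(a_i)$ and $w'=\varphi_{j+1}(a_{i-1})$. Then $c_n(a_i)=0$ and $c_j(a_i)=c_{j+1}(a_{i-1})/g_j'(w')$. Since $K_{A_0}(\varphi_j)$ is bounded, the $g_j$ lie in a compact family of transcendental functions with bounded singular sets. If the $a_0$ are far enough out, Lemma~\ref{lmm:EL} and Theorem~\ref{thm:geometry}(2) give
$$\abs{c_j(a_i)w}\log\abs w\le8\pi\abs{c_{j+1}(a_{i-1})w'}\le\tfrac12\abs{c_{j+1}(a_{i-1})w'}\log\abs{w'}.$$
So the term with $a=a_i$ has norm at most $C2^{-i}$, and the claim follows.

Suppose that $\lVert q_{n,0}\rVert\ge c>0$ for infinitely many $n$. For these $n$ choose $j$ with $\lVert q_{n,j+1}\rVert-\lVert q_{n,j}\rVert\le C/n$. Along a subsequence, $q_{n,j+1}\to q$, $q_{n,j}\to q'$ and $g_j\to g$. Here $q$ and $q'$ are meromorphic in $\CC$, and $\lVert q\rVert=\lVert q'\rVert\ge c$. By the definition of the push-forward,
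$$\int q_{n,j+1}\,\frac{\abs{g_j^*q_{n,j}}}{g_j^*q_{n,j}}=\lVert q_{n,j}\rVert .$$
In the limit, $\int q\,\abs{g^*q'}/g^*q'=\lVert q\rVert$. So the meromorphic function $q/g^*q'$ is positive almost everywhere, hence constant. But $g$ has infinite degree, so $g^*q'$ is not integrable. This is a contradiction.
\end{proof}

\section{Tame maps}\label{sec:tame}

Until Theorem~\ref{thm:geometry} is proved, we fix $P$ and a finite set $A$ with $A_0\subset A\subset P$, so that $\abs A\ge3$. We give $X=\CC\setminus A$ its hyperbolic metric. An isotopy of $\lambda$ relative to $\lambda^{-1}(P)$ does not change $\sigma$, so we may assume that $\lambda$ is a diffeomorphism.

Write $f_0=f_2\circ f_1$, where $f_1$ is transcendental of finite type and finite order, and $f_2$ is the identity or belongs to $\mathcal F$. Then $\SV(f_2)\subset\SV(f_0)$. Fix $R\geq e$ so large that:
\begin{itemize}
\item $\DD_R$ contains $A$, the support of $\lambda$, and $\SV(f_i)\cup\{f_i(0)\}$ for $i=0,1,2$;
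\item $\DD_R$ contains two points of $f^{-1}(A)$ and two points of $(\lambda\circ f_2)^{-1}(A)$;
\item for $r\ge R$ we have $M(r)>r$, and Theorem~\ref{thm:fast} holds;
\item whenever $\abs{f_0(z)}\ge R$,
\begin{equation}\label{eqn:expansion}
\abs{zf_0'(z)/f_0(z)}\ge\max\{2,\tfrac1{8\pi}\log\abs{f_0(z)}\}.
\end{equation}
\end{itemize}
The letter $C$ denotes constants that depend only on these data and on the objects fixed at the start of Subsections~\ref{subsec:cells} and~\ref{subsec:homotopy}. We always assume $\delta\ge\log R$.

\begin{defn}[Tame map]
A homeomorphism $\varphi$ of $\CC$ is \emph{$(K,\delta)$-tame} if the following hold.
\begin{enumerate}
\item[(T1)] On $\{\log\abs z>\delta\}$ there is a continuous function $w$ with $\abs w\le\delta$ such that $L=\log z+w$, taken modulo $2\pi i$, satisfies
$$\En_\varphi(L;\{x\le\Re L\le x+1\})\le K\quad\text{for all }x\in\mathbb R.$$
\item[(T2)] $\Mod\varphi(\{R<\abs z<e^x\})\le K(x+\delta)$ for all $x>\log R$.
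\end{enumerate}
\end{defn}

A $K$-\qc\ map is $(4\pi K,\delta)$-tame, with $w=0$. Using a piecewise linear function of $\Re L$ as a test function, we get from (T1) that
\begin{equation}\label{eqn:modulus}
\Mod\varphi(\{x<\log\abs z<x+2\delta+y\})\ge y/2K\qquad(x\ge\delta,\ y\ge1).
\end{equation}

\begin{defn}[Gauge]
An \emph{$(E,\Delta)$-gauge} for $\varphi$ is a continuous map $h:X\to X$ with a lift $\hat h$ to the universal cover such that:
\begin{enumerate}
\item $\hat h$ commutes with the deck group and moves each point by at most $\Delta$;
\item $\En_\varphi(\hat h;\hat h^{-1}(B))\le E$ for every hyperbolic ball $B$ of radius $1$.
\end{enumerate}
The source carries the lifted complex structure of $\varphi$, and the target carries the hyperbolic metric.
\end{defn}

A gauge need not be injective and need not fix the points of $P\setminus A$. The next lemma is the usual comparison of energy and extremal length; compare \cite{M}.

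\begin{lmm}[Gauges bound the dilatation]\label{lmm:dilatation}
If $\varphi$ has an $(E,\Delta)$-gauge, then $K_A(\varphi)\le CE$.
\end{lmm}
\begin{proof}
Since $X$ has finite area, $\En_\varphi(h;X)\le CE$. Since $h$ is homotopic to $\id$, it maps every curve homotopic to $\gamma$ to a curve of length at least $\ell(\gamma)$. The metric $\abs{D(h\circ\varphi^{-1})}$ therefore gives $\Ext(\varphi(\gamma))\ge\ell(\gamma)^2/CE$. Now apply (Q3).
\end{proof}

\begin{lmm}[Lifts are tame]\label{lmm:lift}
There is a constant $C_1$ with the following property. Let $F=\lambda\circ f_0$, or $F=\lambda\circ f_2$ with $f_2\ne\id$. Suppose that $\varphi$ has an $(E,\Delta)$-gauge with $\Delta\ge1$, and that $\psi$ is a homeomorphism with $\varphi\circ F\circ\psi^{-1}$ entire. Then $\psi$ is $(C_1E,\delta)$-tame for every $\delta\ge C_1\Delta$.
\end{lmm}
\begin{proof}
The map $F$ is a covering from $X'=\CC\setminus F^{-1}(A)$ to $X$. As $\lambda$ is smooth, $F$ changes lengths in the hyperbolic metrics by a bounded factor. Let $\rho'$ be the hyperbolic metric of $X'$, and let $\rho=\abs{dz}/(1+\abs z)$.

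We first show that $\rho\le C\rho'$. For large $r$, the image of the circle $\abs z=r$ joins the circle $\abs w=R$ to points arbitrarily close to $\infty$. So the $\rho'$-length of that circle tends to $\infty$, and $\{r/2<\abs z<2r\}$ must meet $F^{-1}(A)$. Comparison with a twice punctured plane gives the inequality.

The map $\hat h$ descends to $h':X'\to X'$, which is joined to $\id$ by tracks of $\rho'$-length at most $C\Delta$. It extends continuously by the identity to $F^{-1}(A)$. Let $m$ be the push-forward by $h'$ of its $\psi$-energy, measured in $\rho'$. On the universal cover, $m$ gives mass at most $CE$ to each unit ball.

Let $\kappa=(\rho/\rho')^2$, and let $\pi$ be the holomorphic universal covering of $X'$. The function $\abs{\pi'}^2$ is subharmonic, and $1+\abs\pi$ varies by a bounded factor on unit balls. So the value of $\kappa\circ\pi$ at the center of a unit ball is at most $C$ times its mean over the ball. By Fubini's theorem, for every Borel set $Y$ the energy of $h'$ on $h'^{-1}(Y)$, measured in $\rho$, is
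\begin{equation}\label{eqn:area}
\int_Y\kappa\,dm\le CE\cdot\operatorname{area}_\rho(Y^+),
\end{equation}
where $Y^+$ is the neighborhood of $Y$ of $\rho$-radius $C$. In particular the energy is locally finite, so the isolated points of $F^{-1}(A)$ are removable for $W^{1,2}$.

Now (T1) holds with $L=\log h'$. For (T2), consider an essential loop in $\{R<\abs z<e^x\}\cap X'$. Its $h'$-image winds around two fixed points of $F^{-1}(A)$, so it has $\rho$-length at least $1/C$. The image lies in $\{\log\abs z\le x+\delta\}$. By \eqref{eqn:area} and the length--area inequality, the modulus is at most $CE(x+\delta)$.
\end{proof}

Finite order allows us to replace $\arg z$ by a function of much smaller energy. Let $T$ be a tract of $f_1$ over $\{\abs w>R\}$, and let $I_T\subset\partial T$ be an arc that is mapped once around the circle.

\begin{lmm}[Angle at infinity]\label{lmm:angle}
Suppose that $\varphi^\flat\circ f_1\circ\varphi^{-1}$ is entire and that $\varphi^\flat$ is $(K,\delta)$-tame, with $K\ge2\delta$. Then there is a map $\vartheta:\CC\setminus I_T\to\mathbb R/2\pi\mathbb Z$ of degree $1$ on large circles that vanishes outside $T$, lifts on $T$ to a map into $[0,2\pi]$, and satisfies
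$$\En_\varphi(\vartheta;\{\log\abs z\le y\})\le C(y+\log K)\qquad(y\ge1).$$
\end{lmm}
\begin{proof}
Let $G$ be the Green's function of $\{\abs w>R\}$ with pole at $\infty$, for the complex structure of $\varphi^\flat$. Let $x\ge\delta$. By \eqref{eqn:modulus}, the annulus $\{x<\log\abs w<x+CK\}$ has large modulus, so it contains a level curve of $G$. By (T2), it follows that $G\le CK(x+K)$ on $\{\log\abs w\le x\}$.

The function $G\circ f_1$ is the real part of a $\varphi$-conformal map $\Psi$ from $T$ onto the right half-plane. We normalize it by $\Psi(I_T)=[-\pi i,\pi i]$. On $T$ put
$$\vartheta=\pi+\pi\max\{-1,\min\{1,\arg(\Psi+1)\}\},$$
and put $\vartheta=0$ elsewhere. This is $0$ near one component of $\partial T\setminus I_T$ and $2\pi$ near the other. Its energy on $\{\Re\Psi\le t\}$ is at most $C\log(2+t)$. If $\log\abs z\le y$, then $\log\abs{f_1(z)}\le e^{Cy}$, so $\Re\Psi(z)\le CK(e^{Cy}+K)$.
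\end{proof}

\section{Spiders}\label{sec:spiders}

\subsection{Cells and adjusted sequences}\label{subsec:cells}

Take $R'$, $\mathcal X$ and $H$ from Theorem~\ref{thm:bouquet}. In this section and in Proposition~\ref{prp:gauge}, the words \emph{round}, \emph{rectangle}, \emph{horizontal}, \emph{height}, \emph{left} and \emph{right} refer to the coordinate $H$ when applied to the plane of $f$.

Fix $N\geq1$ such that $\abs{f^n(v)}>eR'$ for all $v\in A$ and $n\ge N$. Let $Z=A\cup f(A)\cup\dots\cup f^N(A)$. This set contains the singular values of $f^N$. Choose small round disks $B_p$ centered at the points $p\in Z$ such that:
\begin{itemize}
\item their closures are disjoint and contain no other points of $P$;
\item $\overline B_v\subset\DD_R$ for $v\in A$;
\item if $p,f(p)\in Z$, the component of $f^{-1}(B_{f(p)})$ containing $p$ lies in $B_p$.
\end{itemize}
The last condition can be met because $Z$ contains no cycle.

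A \emph{cell} is a component of some $f^{-N}(B_p)$. It is either a Jordan domain containing one preimage of $p$, or an unbounded simply connected domain containing none. For $v\in A$ let $D_v$ be the cell containing $v$. Then $D_v\cap P=\{v\}$, and $f^j(D_v)\subset B_{f^j(v)}$ for $0\le j\le N$.

\begin{defn}[Adjusted sequence]
A sequence $\varphi_0,\varphi_1,\dots$ with $\varphi_0$ normalized and \qc\ is \emph{adjusted} if $\varphi_{n+1}$ is the lift of $\varphi_n\circ\eta_n$, where $\eta_n$ is a homeomorphism that fixes $A$ pointwise and is the identity outside $\bigcup D_v$.
\end{defn}

By Alexander's trick, $\eta_n$ is isotopic to $\id$ through maps of the same kind. So $\varphi_n$ represents $\sigma^n[\varphi_0]$. For $j\le N$, the lift of such an isotopy by $f^j$ is supported in the cells. Therefore, for $n\ge N$,
\begin{equation}\label{eqn:eta}
\varphi_{n-N}\circ f^N\circ\eta\circ\varphi_n^{-1}\ \text{ is entire}
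\end{equation}
for some homeomorphism $\eta$ that fixes $A$, preserves each cell, and is the identity outside the cells. We call such $\eta$ \emph{cellular}.

The adjustments play no role along orbits that avoid the $\overline D_v$. Near the first point of such an orbit of length $k$, the map $f^k$ is holomorphic from the structure of $\varphi_n$ to that of $\varphi_{n-k}$.

\subsection{Functions of small energy}

The constants in the next two lemmas do not depend on the adjusted sequence, on $n$, or on $K\ge2$.

\begin{lmm}[Cut-off near a marked point]\label{lmm:cutoff}
Let $p\in f^N(A)$, and let $\delta$ and $\epsilon>0$ be given. There are a closed round disk $B'_p\subset B_p$ centered at $p$ and an integer $k$ with the following property. If $\varphi_{n-k}$ is $(K,\delta)$-tame, then some $\chi:B_p\to[0,1]$ vanishes on $B_p'$, equals $1$ near $\partial B_p$, and has $\varphi_n$-energy at most $\epsilon K$.
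\end{lmm}
\begin{proof}
Fix a large $t$. Let $c$ be a logarithm of $f^k(p)$, and let $W$ be the Euclidean disk about $c$ of radius $(\delta+1)(e^t+1)$. Since $\Re c\to\infty$, for large $k$ the disk $W$ lies far out in the right half-plane. By \eqref{eqn:expansion}, its pullback by $f$ along the orbit has diameter at most $1$ in logarithmic coordinates, and each further pullback halves this bound. So $W$ pulls back univalently, outside $\DD_{R'}$, to a neighborhood of $p$ that is compactly contained in $B_p$.

It is thus enough to define $\chi$ on $W$, with the structure given by $\varphi_{n-k}\circ\exp$. Put $L(\zeta)=\zeta+w(e^\zeta)$ and
$$\chi=\min\Big\{1,\ \frac1t\log^+\frac{\abs{L-c}}{\delta+1}\Big\}.$$
This vanishes for $\abs{\zeta-c}\le1$ and equals $1$ near $\partial W$. By (T1), $L$ has energy at most $K$ on the preimage of each unit square. Summing over the squares shows that $\chi$ has energy at most $CK/t$.
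\end{proof}

Call $z\in\mathcal X$ \emph{fast} if $f^m(z)\in J^{\rm fast}_{2R'}$ for some $m$.

\begin{lmm}[Rectangles along hairs]\label{lmm:rectangle}\leavevmode
\begin{enumerate}
\item Every neighborhood of a point $p\in f^N(A)$ contains fast points on infinitely many hairs.
\item Let $z$ be fast, and let $Q$ be a rectangle whose horizontal midline lies on the hair of $z$, strictly to the right of $z$. Given $\delta$, there are $k$ and $C_Q$ with the following property. If $\varphi_{n-k}$ is $(K,\delta)$-tame, then some $e:Q\to[0,1]$ equals $0$ near the bottom of $Q$, equals $1$ near the top, and has $\varphi_n$-energy at most $C_Q\log K$.
\end{enumerate}
\end{lmm}
\begin{proof}
(1) By Theorem~\ref{thm:fast}, for large $k$ there is $z'\in J^{\rm fast}_{2R'}$ with $\abs{z'}=\abs{f^k(p)}$. Take any fixed number of logarithms of $z'$ closest to $\log f^k(p)$, and pull them back as in the previous proof. We get distinct points of $J_{R'}$ close to $p$, all mapped to $z'$ by $f^k$. They lie on distinct hairs, since $f^k$ is injective on each hair.

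(2) Let $z'=f^m(z)\in J^{\rm fast}_{2R'}$, and let $\gamma$ be the hair of $z'$. Let $\alpha$ be a compact arc of the hair of $z$, strictly to the right of $z$, that extends the midline of $Q$ on both sides. Then $f^m$ is injective on a neighborhood of $\alpha$. Choose $r$ so that $\DD_r$ contains $\gamma$ from its endpoint up to and including $f^m(\alpha)$.

The singular values of $f_0^j$ lie in $\DD_{M^j(R')}$. Let $U_j$ be the tract of $f_0^j$ over $\{\abs w>M^j(R')\}$ that contains $z'$. The $U_j$ decrease, and $\abs{f_0^i}\ge R'$ on $\overline U_j$ for $i\le j$. Let $Y_j$ be the component of $\overline U_j\cap\overline\DD_r$ containing $z'$. The $Y_j$ decrease to a continuum in $J_{R'}$, which must be a subset of $\gamma$.

In particular, the distance from $z'$ to $\partial U_j$ tends to $0$. Let $I_j\subset\partial U_j$ be an arc through a point closest to $z'$ that $f^j$ maps once around the circle. By \eqref{eqn:expansion}, $I_j$ shrinks to $z'$, and so $I_j\subset Y_j$ for large $j$.

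A curve in $\overline U_j$ from $I_j$ to $\partial\DD_r$ stays in $Y_j$ until it first meets $\partial\DD_r$. For large $j$ it therefore follows $\gamma$ closely past the whole of $f^m(\alpha)$. Fix $j$ so large that every such curve contains the $f^m$-image of a curve that lies near $\alpha$ and joins the vertical sides of $Q$ inside $Q$. Put $k=m+j$.

Choose $x$ with $e^x>M^j(r)$. The part of $U_j$ lying over $\{M^j(R')<\abs w<e^x\}$ is the universal cover of this annulus. In the structure of $\varphi_{n-m}$ it is a straight strip, on one side of which $I_j$ is an interval of length $2\pi$. By (T2) its width $\mu$ is at most $2\pi K(x+\delta)$. Its other side lies outside $\DD_r$.

Place a point at distance $1$ behind the middle of $I_j$, and consider the segments across the strip that radiate from it through $I_j$. This family has extremal length at most $C\log(2+\mu)$. Hence the $\varphi_n$-extremal distance between the vertical sides of $Q$ is at most $C_Q\log K$. This distance equals the energy of the height function of the canonical rectangle, scaled to range over $[0,1]$. Compose that function with a fixed Lipschitz function that is $0$ near $0$ and $1$ near $1$.
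\end{proof}

\subsection{Homotopy type of a spider}\label{subsec:homotopy}

Fix a horizontal half-line lying to the right of all $\overline B_p$, at a height different from those of the points of $Z$. Let $\Gamma$ be one of its lifts by $f^N$. Then $f_1\to\infty$ along $\Gamma$, so $\Gamma$ eventually lies in a tract $T$ of $f_1$. We use this $T$ in Lemma~\ref{lmm:angle}.

Fix $t_0>0$ less than half of every radius of a disk $B_p$, and less than half of every non-zero difference between the heights just mentioned. For $p\in f^N(A)$ put
$$\Sigma_p^\pm=\{z:\ \Re H(z)>\Re H(p)-t_0,\ \ 0<\pm\Im(H(z)-H(p))<t_0\}.$$
These half-strips do not meet $Z$.

\begin{defn}[Spider]
For each $v\in A$, with $p=f^N(v)$, choose a closed horizontal half-strip $S_v$ in $\Sigma_p^+$ or $\Sigma_p^-$ whose left side lies in $B_p$. Assume that the $S_v$ are disjoint, and let $\eta$ be cellular. A \emph{spider} is a family of \emph{legs} $Q_v$, where $Q_v$ is a lift of $S_v$ by $f^N\circ\eta$ whose short side lies in $D_v$.
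\end{defn}

Let $\mathcal G$ be a wedge of circles indexed by $A$. Suppose that we are given continuous functions $e_v:Q_v\to[0,1]$, equal to $0$ near one long side and to $1$ near the other. They define the \emph{spider map} $b$ from the complement of the short sides to $\mathcal G$. It wraps $Q_v$ around the circle $v$ by means of $e_v$, and it sends all other points to the vertex.

Put $X_0=\CC\setminus\bigcup D_v$. Each $D_v$ contains exactly one short side, and cutting along the legs leaves a simply connected domain. So $b:X_0\to\mathcal G$ induces an isomorphism of fundamental groups.

We identify the universal cover of $X$ with the right half-plane by a coordinate $\xi$ in which the loop around $\infty$ acts as translation by $2\pi i$. Thus $\xi=\log z+O(1)$ near $\infty$. For large $R_0$, cut $\Gamma$ at its last point in $\overline\DD_{R_0}$ and put $\Omega=\{\abs z>R_0\}\setminus\Gamma$. Fix a branch of $\xi$ on $\Omega$. By Theorem~\ref{thm:spiral},
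\begin{equation}\label{eqn:slope}
\abs{\Im\xi(z)}\le C\log\abs z\qquad(z\in\Omega).
\end{equation}

\begin{lmm}[Bounded homotopy]\label{lmm:homotopy}
There are $R_0$, $C$ and finitely many Lipschitz maps $\iota:\mathcal G\to X$ with the following property. For every spider map $b$ and one of the $\iota$, the map $h_0=\iota\circ b$ is homotopic on $X_0$ to the inclusion into $X$, and its equivariant lift $\hat h_0$ satisfies:
\begin{enumerate}
\item $\hat h_0$ moves points lying over $X_0\cap\overline\DD_{R_0}$ by at most $C$;
\item $\xi_0(z):=\hat h_0(\xi(z))$, $z\in\Omega$, stays in a fixed compact subset of the half-plane.
\end{enumerate}
Moreover, the map $\vartheta$ of Lemma~\ref{lmm:angle} has a branch on $\Omega$ with $\abs\vartheta\le C$.
\end{lmm}
\begin{proof}
Let $\hat b$ be the lift of $b$ to the tree covering $\mathcal G$. We use the following observation. If $V$ is simply connected, avoids the short sides, and meets each leg in at most two components, then $\hat b$ maps a lift of $V$ into a subtree with at most $2\abs A$ edges.

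Only finitely many lifts of the $\Sigma^\pm_p$ by $f^N$ meet $\bigcup D_v$. Each of them meets finitely many cells, because $\Sigma_p^\pm\cap B_{p'}$ is convex. Call the following sets \emph{pieces}: the unbounded ones among these cells, and the parts of these lifts that lie over the region to the right of all the disks. What remains of the lifts and their cells is bounded. Each piece is simply connected, avoids $\Gamma$, and meets each leg in a connected set. Choose $R_0$ so that $\DD_{R_0}$ meets every piece and contains $\DD_R$, $I_T$ and the bounded remainder, and so that $\Gamma\subset T$. Outside $\DD_{R_0}$, all legs of all spiders lie in the pieces.

(1) Every point of $X_0$ has a neighborhood $V$ in $X_0$, independent of the spider, to which the observation applies. If the point lies in the closure of a cell other than the $D_v$, lift a round disk slightly larger than the corresponding $B_p$. Otherwise lift a small round disk, after removing $B_p$ from it if the point lies on some $\partial D_v$. These sets are invariant under cellular maps, and finitely many of them cover $X_0\cap\overline\DD_{R_0}$.

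Take the initial point of $\Gamma$ as base point. It follows that $b$ sends fixed generators of $\pi_1(X_0)$ to words of bounded length. So only finitely many isomorphisms $b_*$ occur. For each of them, choose $\iota$ inducing its inverse. The same finite cover then gives (1).

(2) Start at a point of $\Omega$ and move in $\Omega$ towards $\partial\DD_{R_0}$. If the path meets a leg, the first such point lies in a piece, and we continue inside that piece to $\partial\DD_{R_0}$. The map $\hat b$ is constant on the first part of the path and has bounded oscillation on the second. So (2) follows from (1).

For $\vartheta$, move in $\Omega$ towards $\partial\DD_{R_0}$. If the path meets $\partial T$, follow $\partial T$ from there to the circle. A branch of $\vartheta$ changes by at most $2\pi$ along this path. On the circle it has bounded oscillation, because $T$ meets the circle in finitely many arcs.
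\end{proof}

\section{Invariant bounds}\label{sec:bounds}

For an adjusted sequence and $n\ge1$, let $\varphi_n^\flat$ be a lift of $\varphi_{n-1}\circ\eta_{n-1}$ by $\lambda\circ f_2$. If $f_2=\id$, take $\varphi_n^\flat=\varphi_{n-1}\circ\eta_{n-1}\circ\lambda$. Then $\varphi_n^\flat\circ f_1\circ\varphi_n^{-1}$ is entire.

\begin{prp}[Gauge of small energy]\label{prp:gauge}
For every large $\Lambda$ there are $k$ and $C_\Lambda$ with the following property. Let $\delta=\Lambda/4$, $K\ge2\delta$ and $n\ge k$. Suppose that $\varphi_{n-k},\dots,\varphi_n$ and $\varphi_n^\flat$ are $(K,\delta)$-tame. Then $\eta_n$ can be chosen so that $\varphi_n\circ\eta_n$ has an $(E,\Delta)$-gauge with
$$E=CK/\Lambda+C_\Lambda\log K,\qquad\Delta=\log\Lambda+C,$$
where $C$ does not depend on $\Lambda$.
\end{prp}
\begin{proof}
We build a map $h$ from a spider map by changing it near $\infty$ and near $A$. All energies are $\varphi_n$-energies, and $E$ stands for any quantity of the form above.

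\textbf{(Legs.)} Apply Lemma~\ref{lmm:cutoff} with $\epsilon=1/\Lambda$ to get disks $B_p'$, which we may take of radius less than $t_0$. By Lemma~\ref{lmm:rectangle}(1), choose fast points $z_v$ in the interior of $B'_{f^N(v)}$, on distinct hairs, at heights different from those of $Z$. Let $S_v$ be thin disjoint half-strips along these hairs, starting just to the right of $z_v$, with left sides in the interior of $B'_{f^N(v)}$. Take an initial rectangle of $S_v$ so long that the rest of $S_v$ avoids the disks $B_p$ and the set $f^N(\overline\DD_{e^{3\Lambda}})$. All these choices depend only on $\Lambda$.

Apply Lemma~\ref{lmm:rectangle}(2) to these rectangles and to $\varphi_{n-N}$. Extend the functions obtained to $S_v$, constant along horizontal lines. Pull them back by the map $f^N\circ\eta$ of \eqref{eqn:eta}. This gives a spider map and hence a map $h_0$ as in Lemma~\ref{lmm:homotopy}. The energy of $h_0$ on $\{\log\abs z<3\Lambda\}$ is at most $C_\Lambda\log K$. Put $h=h_0$ on $X_0\cap\{\log\abs z\le\Lambda\}$.

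\textbf{(Near $\infty$.)} Let $L$ be given by (T1) for $\varphi_n$, and let $\vartheta$ be the bounded branch from Lemma~\ref{lmm:homotopy}. Let $u$ be the function of $\Re L$ that is $0$ below $5\Lambda/4$, is $1$ above $7\Lambda/4$, and is linear in between. Then $u=0$ for $\log\abs z\le\Lambda$, $u=1$ for $\log\abs z\ge2\Lambda$, and $u$ has energy at most $CK/\Lambda$. For $z\in\Omega$ with $\log\abs z\ge\Lambda$, define $h$ in the coordinate $\xi$ by
$$(1-u)\,\xi_0+u\,(x+i\vartheta),\qquad x=\max\{1,\Re L/3\Lambda\}.$$
Both $\xi_0$ and $i\vartheta$ jump by $2\pi i$ across $\Gamma$, so $h$ extends continuously to $\Gamma$.

For $\log\abs z\le2\Lambda$ we have $x=1$. There the values lie in a fixed compact set, and the energy is at most $E$. For $\log\abs z\ge2\Lambda$ and $a\geq 1$, condition (T1) and Lemma~\ref{lmm:angle} bound the Euclidean energy on $\{a\le x\le2a\}$ by
\begin{equation}\label{eqn:cusp}
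CKa/\Lambda+C(\Lambda a+\log K)\le aE .
\end{equation}
At a point with $\log\abs z=y$, the value has bounded imaginary part and real part between $y/C\Lambda$ and $Cy$. By \eqref{eqn:slope}, its hyperbolic distance from $\xi(z)$ is at most $\log\Lambda+C$.

\textbf{(Near $v\in A$.)} Let $\xi_v$ be the half-plane coordinate with $\xi_v=-\log(z-v)+O(1)$ near $v$. Let $\zeta$ and $\zeta_0$ be Riemann maps $(D_v,v)\to(\DD_1,0)$ for the structure of $\varphi_n$ and for the standard structure. Both extend to the boundary. Define $\eta_n$ on $D_v$ by requiring that $\zeta\circ\eta_n\circ\zeta_0^{-1}$ be the radial extension of the circle homeomorphism $\zeta\circ\zeta_0^{-1}$. Then
\begin{equation}\label{eqn:radial}
\abs{\xi_v+\log(\zeta\circ\eta_n)}\le C\quad\text{on }\overline D_v\setminus\{v\}
\end{equation}
for a suitable single-valued branch.

Let $p=f^N(v)$, and let $D_v'\subset D_v$ be the preimage of $B_p'$ under $f^N\circ\eta$. It is a closed disk containing $v$ and the short side of $Q_v$. Let $\chi_1$ be the pullback to $D_v$ of the function given by Lemma~\ref{lmm:cutoff} for $\varphi_{n-N}$. It vanishes on $D'_v$ and has energy at most $CK/\Lambda$. Let $\chi_2$ be a fixed Lipschitz function of $\abs\zeta$, with values in $[0,1]$, that is $0$ for $\abs\zeta\le1/2$ and $1$ for $\abs\zeta\ge3/4$.

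On the annulus $\overline D_v\setminus D_v'$, continue $\hat h_0$ from $\partial D_v$ and write it in the coordinate $\xi_v$ as $1-\log\zeta+\omega$. The function $\omega$ is single-valued. By Lemma~\ref{lmm:homotopy}(1) and \eqref{eqn:radial}, $\omega(\partial D_v)$ lies in a fixed compact subset of $\{\Re\omega>-1\}$. Fix a compact convex subset of that half-plane whose interior contains this set and $0$. Let $\Pi$ be the nearest point projection onto it. Define $h$ on $D_v\setminus\{v\}$, in the coordinate $\xi_v$, by
$$1-\log\zeta+\chi_1\chi_2\,\Pi(\omega).$$
This equals $h_0$ near $\partial D_v$. By \eqref{eqn:radial}, the lift of $h\circ\eta_n$ moves points over $D_v$ by at most $C$.

The image of $h_0$ lies in a fixed compact subset of $X$, so $\Re\xi_v$ is bounded on the image of $\hat h_0$. The Euclidean energy of $\hat h_0$ is thus at most $C$ times its hyperbolic energy. So on $\{\abs\zeta\ge1/2\}$ the map $h$ has energy at most $E$ and values in a fixed compact set. On $\{\abs\zeta\le1/2\}$ it is $1-\log\zeta$, which satisfies the analogue of \eqref{eqn:cusp}.

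\textbf{(Conclusion.)} The lift of $h\circ\eta_n$ moves all points by at most $\log\Lambda+C$. Its $\varphi_n\circ\eta_n$-energy is the $\varphi_n$-energy of $h$. The parts of $h$ with values in a fixed compact set contribute at most $CE$ to any unit ball.

A unit ball meets a bounded number of lifts of the cusp regions $\{\Re\xi\ge1\}$ and $\{\Re\xi_v\ge1\}$. If its real part in such a region is about $a$, it wraps at most $Ca$ times around the cusp, and the hyperbolic density on it is about $1/a$. By \eqref{eqn:cusp}, the cusp contributes at most $Ca\cdot a^{-2}\cdot aE=CE$. So $h\circ\eta_n$ is the required gauge.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:geometry}]
Take $C_1$ from Lemma~\ref{lmm:lift} and $C$ from Proposition~\ref{prp:gauge}. Choose $\Lambda$ so large that
$$C_1C/\Lambda\le1/2\quad\text{and}\quad C_1(\log\Lambda+C)\le\Lambda/4=\delta .$$
This fixes $k$ and $C_\Lambda$. Now choose $K\ge\max\{2\delta,4\pi K_0K(\lambda)^k\}$ with $C_1C_\Lambda\log K\le K/2$.

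Put $\eta_n=\id$ for $n<k$. For $n\le k$, the maps $\varphi_n$ and $\varphi_n^\flat$ are then $K/4\pi$-\qc, so they are $(K,\delta)$-tame. Suppose that tameness holds up to some $n\ge k$, and choose $\eta_n$ by Proposition~\ref{prp:gauge}. Then $C_1E\le K$ and $C_1\Delta\le\delta$. By Lemma~\ref{lmm:lift}, $\varphi_{n+1}$ and $\varphi^\flat_{n+1}$ are $(K,\delta)$-tame. (If $f_2=\id$, then $\varphi^\flat_{n+1}$ is tame because it equals $\varphi_n$ outside $\DD_R$.)

The adjusted sequence is isotopic relative to $P$ to the sequence of successive lifts. So (1) follows from Lemma~\ref{lmm:dilatation}. By \eqref{eqn:modulus}, an annulus whose modulus tends to $\infty$ with $\abs p$ separates $\{0,1\}$ from $\{\varphi_n(p),\infty\}$. This gives (2).
\end{proof}

We return to the original $\lambda$ and make the bound independent of the finite set.

\begin{thm}[Bounded orbit]\label{thm:orbit}
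Let $P$ be a marked set, $\varphi_1=\id$ and $\varphi_{n+1}=\tilde\varphi_n$. There are $K$ and $r$ such that $K_B(\varphi_n)\le K$ for all $n$ and all finite $B\subset P\cup J_r$.
\end{thm}
\begin{proof}
Put $\varphi_t=\lambda^{-1}$ for $t\le0$; its lift is $\id$. For $0\le t\le1$ let $\varphi_t$ be the Alexander isotopy from $\lambda^{-1}$ to $\id$. For $t\geq0$ put $\varphi_{t+1}=\tilde\varphi_t$. This is a continuous path, and Theorem~\ref{thm:geometry} applies to it uniformly in $t$.

Let $\alpha_t$ be the extremal map isotopic to $\varphi_t\circ\lambda$ relative to $\lambda^{-1}(A_0)$. Its Beltrami coefficient $\nu_t$ vanishes for $t\le0$, is continuous in $t$ for convergence in measure, and satisfies $\lVert\nu_t\rVert_\infty\le k_0<1$.

\textbf{(Far points.)} Fix $k_1\in(k_0,1)$. Let $\mu=(\mu_1,\dots,\mu_n)$ range over the convex set where all $\lVert\mu_j\rVert_\infty\le k_1$. Let $\alpha^j$ be the normalized map with coefficient $\mu_j$. Let $\beta^j$ be the normalized map for which $g^j=\alpha^j\circ f_0\circ(\beta^j)^{-1}$ is entire. Let $D$ be the bound from (Q1) for these maps on $\CC\setminus\{0,1\}$.

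We claim that for some $r_1$, independent of $n$, there are maps $\Phi_j:J_{r_1}\to\{\abs z>2\}$ with the following properties. They are continuous in $\mu$, they equal $\id$ for $j=0$ and for $\mu=0$, and
$$g^j\circ\Phi_j=\Phi_{j-1}\circ f_0 .$$
Moreover, the track from $z$ to $\Phi_j(z)$ is homotopic in $\CC\setminus\{0,1\}$ to a path of length at most $D+1$.

Suppose that $\Phi_{j-1}$ is defined. Then $\alpha^j(f_0(z))$ and $\Phi_{j-1}(f_0(z))$ are joined by a geodesic of length at most $2D+1$ that depends continuously on $\mu$ and is trivial for $\mu=0$. For large $r_1$ it lies close to $\infty$. Lift it by $g^j$ starting at $\beta^j(z)$, and let $\Phi_j(z)$ be the endpoint. By Lemma~\ref{lmm:EL}, the lift has bounded cylindrical length. For large $r_1$ its hyperbolic length is therefore at most $1$. This proves the claim.

The $\Phi_j$ are injective. Indeed, if $\Phi_j(z)=\Phi_j(z')$, then $f_0(z)=f_0(z')$ by induction. The set of $\mu$ where equality holds is then open and closed, so it contains $0$, and $z=z'$.

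The $g^j$, and hence the $\Phi_j$, depend holomorphically on $s$ along each line $s\mu$. Let $B$ be a finite subset of $Y=J_{r_1}\cup\{0,1\}$ containing $0$ and $1$, which we keep fixed. By (Q2), for $\max\lVert\mu_j\rVert_\infty\le k_0$ the motion $\Phi_n$ along the segment from $0$ to $\mu$ ends at a point of $\TT_B$ with dilatation at most $(k_1+k_0)/(k_1-k_0)$. By convexity, every other path from $0$ to $\mu$ gives the same point.

For $0\le t\le n$ take $\mu_j=\nu_{t-n-1+j}$. Then $g^j=g_{\varphi_{t-n-1+j}}$. By continuity in $t$ and induction on $j$, we have $\Phi_j=\varphi_{t-n+j}$ on $J_{r_1}$. Hence $K_B(\varphi_t)$ is bounded uniformly in $t$ and in finite $B\subset Y$.

\textbf{(Remaining points.)} The set $P\setminus Y$ is finite, and we add its points to $Y$ one at a time. At each step we may discard a bounded part of $Y\setminus P$. Suppose that $K_B(\varphi_t)\le K$ for all finite $B\subset Y$, and let $p\in P\setminus Y$.

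Let $\chi_t$ be the extremal map isotopic to $\varphi_t$ relative to $B$. The path $p_t=\chi_t^{-1}(\varphi_t(p))$, $t\ge1$, starts at $p$. It stays in a disk $\DD_a$ that is independent of $B$. Discard the points of $Y\setminus P$ in $\DD_{2a}$. Then $B_0=Y\cap\DD_{2a}$ is a finite subset of $P$, and we may assume $B\supset B_0$.

The map $\chi_t^{-1}\circ\varphi_t$ pushes $p$ along this path. By Theorem~\ref{thm:geometry}, its dilatation $K_{B_0\cup\{p\}}$ is bounded. By (Q1), the path up to time $t$ is homotopic in $\CC\setminus B_0$ to one of bounded length. Retract the latter radially into a fixed closed disk in $\DD_{2a}$ whose interior contains $\DD_a\cup B_0$. We get a homotopic path of bounded length in $\DD_{2a}\setminus B_0$, and hence in $\CC\setminus B$. By (Q2), $K_{B\cup\{p\}}(\varphi_t)$ is bounded independently of $B$ and $t$.
\end{proof}

\section{Proof of Classification Theorem}

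\begin{proof}[Proof of Theorem~\ref{thm:main}]
\textbf{(Existence.)} Let $P$ be a marked set, and let $\varphi_n$ and $K$ be as in Theorem~\ref{thm:orbit}. Exhaust $P$ by finite sets $B_n$. Let $\chi_n$ be $K$-\qc\ and isotopic to $\varphi_n$ relative to $B_n$. Along a subsequence, $\chi_n\to\varphi$ and $\tilde\chi_n\to\tilde\varphi$.

Fix a finite $A\subset P$. For large $n$, the maps $\chi_n$ and $\tilde\chi_n$ represent the same points of $\TT_A$ as $\varphi_n$ and $\varphi_{n+1}$. By Theorem~\ref{thm:contraction}, $\varphi$ and $\tilde\varphi$ define the same point of $\TT_A$. By Lemma~\ref{lmm:finite}, they are isotopic relative to $P$. So $g=g_\varphi$ realizes $f$.

\textbf{(Uniqueness.)} By Theorem~\ref{thm:contraction}, two fixed points of $\sigma$ agree in every $\TT_A$. By Lemma~\ref{lmm:finite} they are equal, so they give the same $g$.

\textbf{(Conjugacy.)} By Theorem~\ref{thm:contraction}, the whole sequence $\varphi_n$ converges to $\varphi$ in every $\TT_A$. In particular $g_{\varphi_n}\to g$. Any two escaping points lie in a common marked set. So $\theta=\lim\varphi_n$ exists pointwise on $I(f)$, is injective, maps into $I(g)$, and satisfies $\theta\circ f=g\circ\theta$. By Theorem~\ref{thm:orbit} for $P=P_f$ and compactness, the restrictions of $\varphi_n$ and $\theta$ to $I(f)\cap J_r$ extend to normalized $K$-\qc\ maps.

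Let $\gamma$ be a ray tail, and choose $m$ with $f^m(\gamma)\subset J_r$. We have
$$G_n\circ\varphi_{n+m}\circ\gamma=\varphi_n\circ f^m\circ\gamma,$$
where $G_n\to g^m$ locally uniformly and the right-hand sides are equicontinuous. Given $t_0$, take an arbitrarily small circle about $\theta(\gamma(t_0))$ on which $g^m$ omits the value $g^m(\theta(\gamma(t_0)))$. For $t$ in a fixed neighborhood of $t_0$ and large $n$, the curve $\varphi_{n+m}\circ\gamma$ cannot cross this circle. So $\theta\circ\gamma$ is continuous. The other properties of a ray tail follow because $\theta$ is an injective conjugacy that agrees with a homeomorphism of $\CC$ on $I(f)\cap J_r$.

\textbf{(Converse.)} Let $f_0=\alpha\circ g\circ\beta^{-1}$, and suppose that all singular values of $g$ escape. Let $P_g$ be the union of their orbits. Multiply the Beltrami coefficients of $\alpha$ and $\beta$ by $s$, and interpolate the affine normalizations holomorphically. This gives a family $g_s=\alpha_s\circ g\circ\beta_s^{-1}$ over a disk of radius greater than $1$, with $g_0=g$ and $g_1=f_0$. Take $\Theta_s$ from Theorem~\ref{thm:rempe} and extend it to $\CC$ by (Q2).

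For $0\le s\le1$, extend the motion $\Theta_s^{-1}\circ\alpha_s$ of the finite set $\SV(g)$ to a compactly supported isotopy ending at a diffeomorphism. Composing with $\Theta_s$ gives an isotopy $\omega_s$ that equals $\alpha_s$ on $\SV(g)$ and $\Theta_s$ near $\infty$. It lifts to an isotopy $\tilde\omega_s$ with $\tilde\omega_0=\id$ and $g_s\circ\tilde\omega_s=\omega_s\circ g$. The maps $\omega_1$ and $\tilde\omega_1$ are \qc.

By uniqueness of path lifting, $\tilde\omega_s=\Theta_s$ for all $s$ outside a finite subset of $P_g$. So $\tilde\omega_1$ is isotopic relative to $P_g$ to a \qc\ map $\kappa$ that equals $\Theta_1$ near $\infty$. Then $\lambda=\kappa\circ\omega_1^{-1}$ is the identity near $\infty$, and $f=\lambda\circ f_0$ satisfies $g=\kappa^{-1}\circ f\circ\tilde\omega_1$. Thus $f$ is an escaping model with $P_f=\kappa(P_g)$, and $g$ realizes it.
\end{proof}

\end{document}
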